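# Learning Visibly Pushdown Languages without Seeing Their Brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that learns nested data formats from membership and equivalence queries on plain text. Polynomial-time learners for visibly pushdown automata (VPAs) have so far been told which symbols open and close a level. We prove that this information is unnecessary. Knowing only the alphabet, our algorithm learns every visibly pushdown language in time polynomial in the alphabet size, the longest counterexample, and the size of any unambiguous VPA for the language. The same algorithm learns operator precedence languages with an unknown precedence matrix, and VPAs hidden behind an unknown lexer whose opening tokens are synchronizing. For single-entry VPAs, a variant outputs a one-pass validator whose memory on valid documents is linear in the nesting depth. In contrast, a learner that must name the brackets cannot run in polynomial time unless P = NP.

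## 1 Introduction

Formats such as JSON and XML are often known only through a program that accepts or rejects documents. *Active learning* [3] aims to turn such a program into an explicit validator. For regular languages this takes polynomial time. For context-free languages it is intractable under standard cryptographic assumptions [4].

*Visibly pushdown automata* (VPAs) [2] lie between these two cases. Bruyère, Pérez and Staquet [7] showed that VPAs capture abstracted JSON schemas, and they validate streaming documents with a learned VPA. Their learner works on tokenized documents and is given the *tagging*, that is, the partition of the alphabet into call, return and internal symbols. The VPA learners of [5,12,14,18] make the same assumption, and Sakakibara's grammar learner [20] is given the shapes of the parse trees. They list unabstracted schemas as a direction for future work.

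A black-box program reveals neither its tokens nor its tagging. Over $k$ letters there are $3^k$ taggings, and there are many more lexers. Jia and Tan [13] address this problem with V-Star, which infers a tagging by a backtracking search. Their guarantee assumes that each call symbol is paired with a unique return symbol, and that a suitable set of seed strings is supplied. To our knowledge, no polynomial bound is known for the general problem.

In this paper, we solve the problem without ever identifying the brackets. The closest earlier work is Clark's algorithm for *congruential* grammars [8], in which the words derived from a nonterminal are interchangeable in every context. We replace interchangeability by linear dependence, in the spirit of multiplicity automata learning [6]. When the tagging is given, the usefulness of linear algebra for nested structures is well known [11,15,17]. The new point is that it still works when the learner cannot tell which factors of a word are well matched.

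**Contributions.** First, we introduce the *phrase rank* of a language and prove that every language is learnable in time polynomial in this rank. Second, we bound the rank polynomially for unambiguous VPAs, for VPAs behind a lexer with synchronizing opening tokens, and for unambiguous operator precedence automata. We know of no earlier polynomial-time learner on plain words for any of these three classes when the structure is hidden. We also show that the rank can be exponentially smaller than the number of congruence classes that a congruential grammar needs. Third, we learn streaming validators in time polynomial in the size measure used in [7,12]. Finally, we prove that outputting a tagged VPA instead is impossible in polynomial time unless P = NP.

**Structure of the paper.** Section 2 recalls the models and states the main theorem. Section 3 studies phrase rank, and Section 4 gives the learning algorithm. Section 5 treats streaming validation, and Section 6 proves the hardness result.

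## 2 Visibly Pushdown Languages

### 2.1 Preliminaries

We fix an alphabet $\Sigma$ with $k$ letters and a delimiter $\#\notin\Sigma$. A *context* is a pair of words $c=(u,v)$. We write $c[z]=uzv$, and the length of $c$ is $|uv|$.

It is convenient to attach one letter of lookahead to each position. Let $\Delta=(\Sigma\cup\{\#\})^2$. For $a_i,\dots,a_j,b\in\Sigma\cup\{\#\}$, put
$$\langle a_i\cdots a_j\mid b\rangle=(a_i,a_{i+1})\cdots(a_{j-1},a_j)(a_j,b)\in\Delta^+ .$$
The *encoding* of $w\in\Sigma^*$ is $\hat w=\langle\#w\mid\#\rangle$, and $\hat L=\{\hat w\mid w\in L\}$. Encodings can be computed in one pass.

### 2.2 Visibly Pushdown Automata and Lexers

A *tagged word* is a word in which every position is marked as a call, a return or an internal position. It is *well matched* if its calls and returns are balanced like parentheses.

**Definition 1.** A *VPA* is a finite-state device with a stack that reads tagged words. It pushes one symbol at each call, pops one symbol at each return, and ignores the stack at internal positions. A run is accepting if it goes from an initial state to a final state and the stack is empty at both ends. The VPA is *unambiguous* if no word has two accepting runs. It is a *1-SEVPA* [1,12] if it is deterministic and every call $a$ read in a state $q$ pushes $(q,a)$ and leads to the initial state.

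Classically, the tag of a position depends only on its letter. We allow it to depend on a finite state as well.

**Definition 2.** A *lexer* is a deterministic finite automaton over $\Sigma$, with a partial transition function, in which each transition tags the letter that it reads. A nonempty word $o$ is *opening* if all runs of the lexer on $o$, from whichever state, end in the same state $r_o$ and tag the last letter as a call.

A *lexed VPA* consists of a lexer, a VPA and a finite set $O$ of opening words. Its language $L$ consists of the words that the lexer reads completely and whose tagged version the VPA accepts. We require that, in each word of $L$, every call is the last letter of an occurrence of a word of $O$ whose other letters are tagged internal. Its *size* is the number of states of both automata plus the total length $\|O\|$ of the words in $O$.

A *tagging* is a lexer with one state and a total transition function. Taking its call letters as $O$, every classical VPA is a lexed VPA.

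**Example 3.** Consider JSON text without whitespace in which every key begins with a Latin letter. A lexer keeps track of strings and escapes. It fails on an illegal escape, and on a closing quote followed by anything other than a comma, a colon or a closing bracket or brace. It tags as a call the first letter of the first key of each object, and as a return the brace that closes a nonempty object.

For every Latin letter `x`, the word `{"x` is opening. Indeed, if it is read from inside a string, then the lexer fails, at the latest on `x`. Strings may therefore contain arbitrary brackets. If arrays are nested directly in one another only to a bounded depth, the states of the VPA can keep track of them.

### 2.3 Operator Precedence Automata

We follow [16]; the underlying grammars are due to Floyd [10]. An *operator precedence automaton* (OPA) has a finite set of states and a *precedence matrix*. This matrix assigns to each pair in $(\Sigma\cup\{\#\})^2$ at most one of three moves. The stack starts with a bottom cell labeled $\#$, which is never changed. The next move is determined by the label of the top cell and the next input letter $b$, where $b=\#$ at the end of the input.

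- A *push* consumes $b$ and adds a cell with label $b$ that stores the current state.
- A *shift* consumes $b$ and changes the label of the top cell to $b$.
- A *pop* removes the top cell and consumes nothing.

The new state depends, possibly nondeterministically, on the current state and on $b$ (for a push or a shift) or the stored state (for a pop). A run from an initial state is accepting if it consumes the input and ends in a final state with only the bottom cell left. The size of an OPA is its number of states.

### 2.4 Learning

The learner knows $\Sigma$ and nothing else. It may ask *membership queries* on words of $\Sigma^*$. It may also ask *equivalence queries*, which the teacher either accepts or answers with an arbitrary counterexample. Except in Section 6, a hypothesis is a membership test that runs in polynomial time. Time bounds must hold at every moment, with $m$ denoting the length of the longest counterexample received so far (counted after encoding).

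Our main result is the following. Its proof is completed in Section 4.

**Theorem 4.** *There is a deterministic algorithm that exactly learns $L\subseteq\Sigma^*$ in time polynomial in $k$, $m$ and $n$ whenever $L$ is accepted by one of the following:*

1. *an unambiguous VPA with $n$ states, over an unknown tagging;*
2. *an unambiguous lexed VPA of size $n$, with unknown lexer and opening words;*
3. *an unambiguous OPA of size $n$, with an unknown precedence matrix.*

Deterministic automata are unambiguous, so the theorem covers all visibly pushdown languages of well-matched words and all operator precedence languages. As usual [3], replacing equivalence queries by random labeled documents yields a PAC learner for every distribution.

## 3 Phrase Rank

### 3.1 Definition

Let $K\subseteq\Delta^+$, and let $f$ be its indicator function, with values in the field $\mathbb F_2$. We extend concatenation, contexts and $f$ linearly to formal sums of words. The *profile* $[z]$ of a word or formal sum $z$ is the function $c\mapsto f(c[z])$ on contexts. Two words have the same profile exactly when they are syntactically congruent. The space spanned by all profiles is Reutenauer's syntactic algebra [19], and it generally has infinite dimension.

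**Definition 5.** A *phrase system* for $K$ is a set $P$ with $K\subseteq P\subseteq\Delta^+$ such that each word of $P$ of length at least two is a product of two words of $P$. Its elements are called *phrases*. The *phrase rank* of $K$ is the least dimension of $\operatorname{span}\{[z]\mid z\in P\}$ over all phrase systems $P$.

To obtain a phrase system, it suffices to choose a binary parse tree for each word of $K$ and to collect the factors spanned by the nodes.

**Example 6.** Suppose that $K$ has a congruential grammar in Chomsky normal form with $n$ nonterminals. The words derived from nonterminals form a phrase system with at most $n$ profiles. Hence the phrase rank is at most $n$.

### 3.2 Phrase Rank of Lexed VPAs

**Proposition 7.** *Let $L$ be accepted by an unambiguous lexed VPA whose lexer has $s$ states and whose VPA has $n$ states. Put*
$$\alpha=(k+1)(k+1+\|O\|),\qquad \beta=(|O|+1)(k+1)^2s .$$
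*Then $\hat L$ has a phrase system $P$ with the following properties.*

1. *The profiles of $P$ span a space of dimension at most $\alpha+\beta n^2$.*
2. *If the VPA is a 1-SEVPA, then $P$ has at most $\alpha+\beta(n+1)$ profiles.*
3. *Every prefix of a word of $\hat L$ with $h$ pending calls is a product of at most $h+2$ phrases.*

*Proof.* Let $w\in L$. For each call, fix an occurrence of an opening word as in Definition 2. These occurrences are pairwise disjoint, since the last letter of each one is its only non-internal letter.

The word $w$ is then a sequence of *items*. An item is either an internal letter outside the fixed occurrences, or a word $oza$ where $o$ is a fixed occurrence, $a$ is its matching return, and $z$ is again a sequence of items.

We parse an item $oza$ by appending first the letters of $o$, then the items of $z$, and finally $a$, one at a time. We parse $\#w$ in the same way, with $\#$ in the role of $o$ and without $a$. Let $r_\#$ be the initial state of the lexer. Transferring these trees to the encodings gives a phrase system $P$ whose phrases are of two kinds:

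- $\langle x\mid b\rangle$, where $x$ is a single letter or a nonempty prefix of a word of $O$;
- $\langle oza\mid b\rangle$, where $o\in O\cup\{\#\}$, $a\in\Sigma\cup\{\varepsilon\}$, and the lexer started in $r_o$ tags $z$ as a well-matched word.

There are at most $\alpha$ phrases of the first kind. We group those of the second kind according to $o$, $a$, $b$ and the lexer state reached after $z$. This gives at most $\beta$ groups.

Fix a group and an *arbitrary* context $c$. Whether $c[\langle oza\mid b\rangle]$ is an encoding does not depend on $z$. Suppose that it is one. Unless the lexer has already failed, it enters $z$ in state $r_o$. Therefore the tags inside $z$ do not depend on $c$. Likewise, the tags outside $z$, and any failure of the lexer there, do not depend on $z$.

Let $M_z(p,q)$ count the runs of the VPA on the tagged word $z$ that go from $p$ to $q$ and start with an empty stack. Since $z$ is well matched, it leaves the surrounding stack untouched. The number of accepting runs on the whole word is thus
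$$\sum_{p,q}M_z(p,q)\,N_c(p,q),$$
where $N_c$ does not depend on $z$. We take $N_c=0$ if the word is not an encoding or the lexer fails. By unambiguity, this number equals $f(c[\langle oza\mid b\rangle])$. Reducing modulo 2, the profiles of the group lie in the span of the $n^2$ functions $c\mapsto N_c(p,q)$. This proves (1).

A 1-SEVPA always enters $z$ in its initial state, because $o$ is either $\#$ or ends with a call. Within a group, the profile is then determined by the state reached after $z$, or by the absence of a run. This proves (2).

Finally, a prefix with $h$ pending calls has the form $(\#z_0)(o_1z_1)\cdots(o_hz_h)\,y$. Here each $z_i$ is an initial sequence of items of its level, and $y$ is a possibly empty proper prefix of an opening word. Each nonempty factor displayed is a node of the parse tree, which proves (3). ∎

For a classical VPA with $n$ states, the bound is $O(k^3n^2)$.

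### 3.3 Phrase Rank of OPAs

**Proposition 8.** *If $L$ is accepted by an unambiguous OPA with $n$ states, then $\hat L$ has phrase rank at most $(k+1)^2+(k+1)^3n^3$.*

*Proof.* Consider $z=\langle a_i\cdots a_j\mid a_{j+1}\rangle$ with $i<j$. Start from a stack whose top cell, called the *base*, has label $a_i$. Follow the moves that the matrix prescribes on $a_{i+1}\cdots a_{j+1}$. We call $z$ *good* if there is a moment at which:

- exactly $a_{i+1}\cdots a_j$ has been consumed;
- the base has been neither shifted nor popped;
- exactly one cell lies above the base.

Fix such a moment, and call that cell the *head*. Let $P$ consist of the letters of $\Delta$ and the good words.

If $w\in L$ is nonempty, then $\hat w$ is good: consider the moment before the last pop. Now let $z$ be good, and let $a_l$ be the last letter pushed or shifted into its head. We claim that both factors of
$$z=\langle a_i\cdots a_{l-1}\mid a_l\rangle\,\langle a_l\cdots a_j\mid a_{j+1}\rangle$$
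belong to $P$.

Suppose that $l<j$. The letters after $a_l$ are consumed above the head, and all cells above the head are then popped. The moment before the last of these pops shows that the second factor is good.

Suppose that $l-1>i$. If $a_l$ is shifted, the moment before this shift shows that the first factor is good. If $a_l$ is pushed, the preceding move is a pop that exposes the base, and we take the moment before that pop. Hence $P$ is a phrase system.

Group the good words by $a_i$, $a_{j+1}$ and the label of the head. In any run on any word, the top label just after consuming $a_i$ is $a_i$; for $a_i=\#$, this is the start of the run. So the moves up to the fixed moment are the same in every context.

Let $M_z(p,q,q')$ count the partial runs along these moves that start in $p$, end in $q$ and store $q'$ in the head. Within a group, the number of accepting runs in a context $c$ is $\sum M_z(p,q,q')N_c(p,q,q')$, with $N_c$ independent of $z$. As before, each of the at most $(k+1)^3$ groups spans a space of dimension at most $n^3$. ∎

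### 3.4 Rank versus Number of Profiles

The next result shows that no choice of parse trees can make the number of congruence classes polynomial. Linear dependence is thus essential for Theorem 4. For $I=i_1\cdots i_t\in\{0,1\}^*$, write $c_I=c_{i_1}\cdots c_{i_t}$ and $d_I=d_{i_t}\cdots d_{i_1}$, where $c_0,c_1,d_0,d_1$ are letters.

**Proposition 9.** *The language*
$$L_n=\{c_I\,x\,d_I\mid I\in\{0,1\}^*,\ x=x_0\cdots x_{n-1}\in\{0,1\}^n,\ x_{|I|\bmod n}=1\}$$
*has a deterministic VPA with $O(n^2)$ states. Every phrase system for $\hat L_n$ has at least $2^{n-1}/(9n+1)^2$ profiles.*

*Proof.* The VPA pushes $I$ while counting modulo $n$, checks the selected bit of $x$, and then pops.

Consider the $2^{5n-1}$ words of $L_n$ with $|I|=4n$. By repeatedly passing to the longer half of a phrase, we find in each encoding a phrase of length in $(2n,4n]$. Suppose that two of these words have such phrases at the same interval and with the same profile.

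If the interval covers $x$, it avoids both ends of the word. We can then wrap the word in $c_0^j$ and $d_0^j$ to test the bit $x_j$. Hence the two words have the same $x$.

Otherwise, the interval covers at least $n$ brackets whose partners lie outside it. Exchanging the two phrases preserves membership, so the two words agree on those brackets.

Thus each pair of an interval and a profile accounts for at most a fraction $2^{-(n-1)}$ of the words. There are at most $(9n+1)^2$ intervals. ∎

## 4 Learning from Plain Words

In this section, $K\subseteq\Delta^+$ is an arbitrary language of phrase rank $r$. We fix a phrase system $P$ attaining this rank. It is used only in the analysis.

### 4.1 Table and Hypothesis

The learner keeps a finite set of words $S\supseteq\Delta$ and a finite set of contexts $X$ containing $(\varepsilon,\varepsilon)$. All words of $S$ have length at most $m$. We write $[z]_X$ for the restriction of $[z]$ to $X$.

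The *table* has a row $[z]_X$ for each $z\in S\cup SS$, and is filled by membership queries. Let $V$ be the span of the rows of $S$. For $y\in V$, let $\rho(y)$ be a formal sum of words of $S$ with $[\rho(y)]_X=y$, chosen by Gaussian elimination.

**Definition 10.** The *value* $\operatorname{val}(z)$ of a nonempty word is a formal sum of words of $S$, or is undefined. For a letter $a$, put $\operatorname{val}(a)=\rho([a]_X)$. For a longer word $z$, take the first factorization $z=z_1z_2$ into nonempty words such that both values are defined and
$$y=[\operatorname{val}(z_1)\operatorname{val}(z_2)]_X\in V,$$
and put $\operatorname{val}(z)=\rho(y)$. If there is no such factorization, $\operatorname{val}(z)$ is undefined.

The *hypothesis* accepts $w$ if $\operatorname{val}(w)$ is defined and $f(\operatorname{val}(w))=1$.

The vector $y$ is a sum of rows of the table. The hypothesis can therefore be evaluated without queries, by dynamic programming over the factors of $w$, with $O(|w|^3)$ linear-algebra operations on the table.

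Many words of $S$ will not be phrases, and the chosen factorizations need not follow any parse tree. We do not try to close the table under products. The argument only uses the fact that the products arising from phrases eventually fall in $V$.

### 4.2 Processing Counterexamples

A context $c$ is *useful* if some formal sum $t$ of words of $S\cup SS$ satisfies $[t]_X=0$ and $f(c[t])\ne0$. Adding a useful context to $X$ increases the rank of the table.

The first lemma adapts the usual search for a faulty rule in a derivation [3,8] to formal sums.

**Lemma 11.** *Suppose that $|z|\le m$, that $\operatorname{val}(z)$ is defined, and that $f(c[z])\ne f(c[\operatorname{val}(z)])$. Then a useful context of length at most $|c|+m(|z|-1)$ can be found in polynomial time.*

*Proof.* We proceed by induction on $|z|$. If $z$ is a letter, then $c$ is useful, as witnessed by $z-\operatorname{val}(z)$.

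Otherwise, let $z=z_1z_2$ be the factorization of Definition 10, and write $x_i=\operatorname{val}(z_i)$. We have
$$z-\operatorname{val}(z)=(z_1-x_1)z_2+x_1(z_2-x_2)+\bigl(x_1x_2-\operatorname{val}(z)\bigr).\tag{1}$$
At least one of the three terms is nonzero in the context $c=(u,v)$, and membership queries tell us which.

- If the first is nonzero, we continue with $z_1$ in the context $(u,z_2v)$.
- If the second is nonzero, some word $s$ of the sum $x_1$ satisfies $f(c[s(z_2-x_2)])\ne0$. We continue with $z_2$ in the context $(us,v)$.
- If the third is nonzero, then $c$ is useful, since this term vanishes on $X$.

Each recursive step shortens the word and lengthens the context by at most $m$. ∎

Call a word $w$ *checked* if, for every factor $z_1z_2$ of $w$ with $\operatorname{val}(z_1)$ and $\operatorname{val}(z_2)$ defined,
$$[z_1z_2]_X=[\operatorname{val}(z_1)\operatorname{val}(z_2)]_X.\tag{2}$$

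**Lemma 12.** *Let $|w|\le m$. In polynomial time we can either establish that $w$ is checked, or find a useful context at most $m^2$ longer than some context of $X$. Moreover, if $w$ is checked, then:*

1. *every factor $z$ of $w$ with a defined value satisfies $[\operatorname{val}(z)]_X=[z]_X$;*
2. *if some factor of $w$ is a phrase with an undefined value, then some factor of $w$ is a phrase whose profile lies outside $\operatorname{span}\{[s]\mid s\in S\}$.*

*Proof.* We test all instances of (2) by membership queries. If one fails at $c\in X$, then one of the first two terms of (1) is nonzero in $c$. We extend $c$ as in the previous proof and apply Lemma 11.

Assume now that $w$ is checked. Statement 1 follows from (2) and Definition 10.

For statement 2, let $z$ be a shortest factor of $w$ that is a phrase with an undefined value. It is not a letter, so $z=z_1z_2$ for two phrases $z_1,z_2$. Their values are defined by minimality. Since $\operatorname{val}(z)$ is undefined, $[\operatorname{val}(z_1)\operatorname{val}(z_2)]_X\notin V$. By (2), $[z]_X\notin V$. Hence $[z]$ is not in the span of the profiles of $S$. ∎

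### 4.3 Learning Algorithm and Its Complexity

**Algorithm 1.** Start with $S=\Delta$ and $X=\{(\varepsilon,\varepsilon)\}$, and repeat the following steps.

1. Fill the table and submit its hypothesis. Stop if the teacher accepts.
2. Apply Lemma 12 to the counterexample $w$.
3. If a useful context is found, add it to $X$. Otherwise, add all nonempty factors of $w$ to $S$.

**Theorem 13.** *Algorithm 1 learns every language of phrase rank $r$ in time polynomial in $r$, $|\Delta|$ and $m$. It receives at most $r+M+M^2$ counterexamples, where $M=|\Delta|+rm^2$.*

*Proof.* Consider a round in which $S$ is enlarged, so that the counterexample $w$ is checked. If $\operatorname{val}(w)$ were defined, Lemma 12(1) at the context $(\varepsilon,\varepsilon)$ would give $f(\operatorname{val}(w))=f(w)$. The hypothesis would then be correct on $w$.

So $\operatorname{val}(w)$ is undefined and the hypothesis rejects $w$. Therefore $w\in K\subseteq P$. By Lemma 12(2), this round strictly increases
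$$\dim\operatorname{span}\{[s]\mid s\in S\cap P\}.$$
The learner cannot compute this dimension, but it never decreases and is at most $r$. There are thus at most $r$ such rounds, and $|S|\le M$ at all times.

Every other round increases the rank of the table. This rank never decreases and is at most $M+M^2$, which bounds the number of these rounds.

By Lemma 12, every context in $X$ has length at most $(M+M^2)m^2$. The table, the queried words and the work in each round are therefore polynomially bounded. ∎

*Proof (of Theorem 4).* Run Algorithm 1 on $K=\hat L$. A membership query on an encoding $\hat w$ is passed to the teacher as $w$, and any other membership query is answered negatively. A hypothesis $H$ is submitted as the test $w\mapsto H(\hat w)$, and a counterexample $w$ is returned as $\hat w$. By Propositions 7 and 8, the phrase rank of $K$ is polynomial in $k$ and $n$. Theorem 13 applies. ∎

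## 5 Streaming Validation

The hypothesis of Section 4 stores the whole document. We now learn a one-pass validator, measuring the target by the size of a 1-SEVPA as in [7,12]. The validator shortens its input with learned rewriting rules; see [9] for earlier work on learning such rules.

The memory bound involves the *thickness* $\theta$ of a lexed VPA. For every pair of lexer states and pair of VPA states that some well-matched word connects, take a shortest such word. Then $\theta$ is the largest of these lengths. It depends only on the target, though it can be exponential in its size.

**Theorem 14.** *Let $L$ be accepted by an unknown lexed 1-SEVPA of size $n$ and thickness $\theta$. A one-pass validator for $L$ can be learned in time polynomial in $k$, $m$ and $n$. After reading a prefix of a valid document with $h$ pending calls, the validator stores $O(m(\theta+1)(h+1))$ letters and one integer of that magnitude.*

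*Proof.* Let $K=\hat L$, and let $P$ be the phrase system of Proposition 7. It has a polynomial number $N$ of profiles. We use the same table as before, and let $\mu\le m$ be the maximal length of a word of $S$.

*The validator.* Call a word $z$ *reducible* if $\mu<|z|\le2\mu$, its value is defined, and $[\operatorname{val}(z)]_X=[s]_X$ for some $s\in S$.

The validator keeps a word $\sigma$, initially empty. It appends each input letter to $\sigma$. Then, as long as $\sigma$ has a reducible factor $z$, it replaces one by a corresponding $s$, using a fixed rule to choose. Each replacement shortens $\sigma$, so an input of length $T$ causes at most $T$ replacements.

Let $\sigma_t$ be the stored word after $t$ letters have been processed. The validator accepts if the hypothesis of Definition 10 accepts $\sigma_T$ and
$$|\sigma_t|\le 2\mu\,(T-t+1)\qquad\text{for all }t.\tag{3}$$
To check (3) in one pass, it maintains $D_t=\max(D_{t-1}-2\mu,\ |\sigma_t|)$, with $D_0=0$, and tests $D_T\le2\mu$.

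*Processing a counterexample $w$.* Let $y_t$ be the input that remains after $t$ letters. We first test, by membership queries, whether some replacement changes the membership of the stored word followed by the remaining input.

If so, we obtain a context $c$ of length at most $m$ with $f(c[z])\ne f(c[s])$. If $f(c[z])\neq f(c[\operatorname{val}(z)])$, Lemma 11 gives a useful context. Otherwise $c$ itself is useful, as witnessed by $\operatorname{val}(z)-s$.

If no replacement changes membership, we apply Lemma 12 to every $\sigma_t$. Whenever a useful context is found, we add it to $X$ and end the round.

In the remaining case, every $\sigma_t$ is checked and $f(\sigma_ty_t)=f(w)$ for all $t$. By Lemma 12(1), the validator cannot have accepted $w$ wrongly. So $w\in K$ and it was rejected. We add all nonempty factors of all the $\sigma_t$ to $S$.

*Progress.* We claim that one of these factors is a phrase whose profile differs from those of all the old words of $S$. Suppose not. By Lemma 12, every phrase occurring in some $\sigma_t$ then has a defined value, whose row equals the row of a word of $S$.

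Since $\sigma_t$ has no reducible factor, no such phrase has length in $(\mu,2\mu]$. Nor can one be longer, because repeatedly passing to its longer half would give a phrase in that range.

Now $\sigma_t$ is a prefix of $\sigma_ty_t\in K$, with at most $|y_t|=T-t$ pending calls. By Proposition 7(3),
$$|\sigma_t|\le\mu\,(T-t+2),$$
so (3) holds. Also, $\sigma_T\in K$ is a phrase, so its value is defined and it is accepted by Lemma 12(1). This contradicts the rejection of $w$, and proves the claim.

Hence $S$ is enlarged at most $N$ times, each time by at most $m^3$ words. The remaining rounds and the running time are bounded as in Theorem 13.

*Memory.* Let $x$ be a prefix of a word of $K$, with $h$ pending calls. After the lookahead letter, a completion of $x$ consists of at most $h+1$ returns and $h+2$ well-matched segments. Each segment can be replaced by one of length at most $\theta$ with the same effect on both automata. So $x$ has a completion of length $\ell\le(h+2)(\theta+1)$.

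The final validator is exact, so it accepts this completed word. By (3), both $|\sigma_{|x|}|$ and $D_{|x|}$ are at most $2\mu(\ell+1)$. ∎

## 6 Hardness of Finding the Tagging

Our hypotheses are not VPAs. This is unavoidable, even for a single-state lexer.

**Theorem 15.** *Suppose that every hypothesis must consist of a tagging and a possibly nondeterministic VPA. Unless P = NP, no deterministic learner learns the languages of $n$-state 1-SEVPAs over unknown taggings in time polynomial in $k$, $m$ and $n$.*

*Proof.* We reduce from positive one-in-three satisfiability, which is NP-complete [21]. Given clauses of three distinct variables, it asks for an assignment that makes exactly one variable of each clause true. We assume that every variable occurs in a clause.

Let $\Sigma$ consist of the variables and $c_0,c_1,d_0,d_1$. With the notation of Section 3.4, put
$$F=\{c_0d_0,\ c_0d_1,\ c_1d_1\}\cup\{xyz\,d_0\mid (x,y,z)\text{ is an ordering of a clause}\},$$
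$$L=F\cup\{c_Id_I\mid I\in\{0,1\}^+\}.$$

Suppose that the instance has a solution. Tag $c_0$, $c_1$ and the true variables as calls, $d_0$ and $d_1$ as returns, and the false variables as internal. Then every word of $L$ is well matched. Apart from $O(|F|)$ factors of words of $F$, the well-matched words fall into two syntactic classes: the words $c_Id_I$, and the words that are not factors of any word of $L$. Hence $L$ has a 1-SEVPA with $O(|F|)$ states [1,12].

Conversely, consider any tagging under which all words of $F$ are well matched. Give calls weight $1$, returns weight $-1$ and internal letters weight $0$. The first three words of $F$ force $c_0$ and $c_1$ to have a common weight $e\in\{0,1\}$, and $d_0$ and $d_1$ to have weight $-e$. Every variable begins a word of $F$, so its weight is nonnegative. The weights in each clause sum to $e$. If $e=1$, the tagging therefore gives a solution. If $e=0$, all letters are internal.

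We now simulate the learner on $L$. Membership queries are easy to answer. For an equivalence query, there are three cases.

- If some word of $F$ is not well matched, we return it as a counterexample.
- If all words of $F$ are well matched and $e=1$, we stop and report that the instance has a solution.
- Otherwise, the hypothesis is a finite automaton, say with $t$ states. Let $\lambda=\lceil\log_2t\rceil+2$. If it accepts all $2^\lambda$ words $c_Id_I$ with $|I|=\lambda$, then two accepting runs share their middle state, so it also accepts some $c_Id_J\notin L$. Testing the $4^\lambda=O(t^2)$ words $c_Id_J$ thus finds a counterexample of length $2\lambda$.

During its first $\tau$ steps, the learner receives only counterexamples of length $O(\log\tau)$. If the instance has a solution, its time bound gives $\tau\le p(|F|,\log\tau)$ for a fixed polynomial $p$. This bounds $\tau$ by a polynomial in $|F|$.

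Within that time the learner must propose a correct hypothesis, which falls in the second case. If the second case has not occurred by then, we report that there is no solution. This decides the problem in polynomial time. ∎

## 7 Conclusion

We have proved that visibly pushdown and operator precedence languages can be learned in polynomial time from plain words, with no information about their nesting. For visibly pushdown languages, learning to recognize the documents is feasible even though finding a valid tagging is NP-hard.

Several questions remain. First, the polynomial bounds have high degree, and we have not implemented the algorithms. Second, Theorem 14 is polynomial in the size of a 1-SEVPA, and its memory bound involves the thickness. It would be interesting to obtain streaming validators under the hypotheses of Theorem 4. Third, objects with freely ordered keys can require exponentially large automata, so one would like to combine our learner with the key graphs of [7]. Finally, our proof uses synchronizing opening words. We do not know whether arbitrary lexers, or all deterministic context-free languages, can be learned in polynomial time.
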